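\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}_2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Hor}{\operatorname{Hor}}
\newcommand{\Ver}{\operatorname{Ver}}

\title{Avalanches and limit shape of abelian sandpiles on the comb:\\ elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Kaiser, Sava-Huss and \"Uberbacher on the abelian sandpile on the comb lattice. The first says that the stationary measures on boxes of side length $2n+1$ converge to the saturated configuration, and that a typical avalanche has vertical spread $n$ and horizontal spread $n^{1/2+o(1)}$. We deduce all three statements from one fact: with high probability, adding a particle makes exactly one particle leave the box. This follows from a first moment identity and an injection, and no spanning trees or random walks are needed. The second theorem identifies the single-source limit shape. We obtain it by applying the maximum principle to a one-dimensional inequality for the odometer.
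\end{abstract}

\textbf{2020 Mathematics Subject Classification.} 60K35, 60J10, 31C20.\\
\textbf{Keywords.} abelian sandpile, comb lattice, avalanches, infinite volume limit, limit shape, Dhar's formula.

\section{Introduction}

The abelian sandpile goes back to Bak, Tang and Wiesenfeld \cite{BTW87} and, on general graphs, to Dhar \cite{D90}. Each vertex of a graph carries some particles, and a vertex with at least as many particles as neighbours topples, passing one particle to each neighbour. Two experiments are classical. In the first, one adds a particle to a stationary configuration and observes the resulting avalanche. In the second, one puts many particles on one vertex of an empty graph and asks for the shape of the region that topples. We refer to \cite{J18} for a survey.

We consider both experiments on the comb $\C$. This is the tree with vertex set $\Z^2$ whose edges are the vertical edges of $\Z^2$ and the edges of the horizontal axis. Growth models on $\C$ were studied by Huss and Sava \cite{HS11,HS12}, who determined the shape of the divisible sandpile, and by Asselah and Rahmani \cite{AR16}. The abelian sandpile on $\C$ was treated recently by Kaiser, Sava-Huss and \"Uberbacher \cite{KSU26}. The purpose of this paper is to give simpler proofs of their two theorems.

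Let $\nu_n$ be the stationary measure on the box $V_n=\{-n,\dots,n\}^2$ with wired boundary conditions; definitions are given in Section~\ref{sec:prelim}. Let $\Av(\eta,o)$ be the set of vertices that topple when a particle is added to $\eta$ at $o=(0,0)$. For a finite set $A\subseteq\C$, let $\Hor(A)$ and $\Ver(A)$ be the largest values of $|x|$ and of $|y|$ over $(x,y)\in A$, both taken to be $0$ if $A$ is empty.

\begin{theorem}[{\cite[Theorem 1.1]{KSU26}}]\label{thm:main}
The following hold as $n\to\infty$.
\begin{enumerate}[label=(\alph*)]
\setlength\itemsep{0em}
\item\label{a} (Infinite volume limit) $\nu_n$ converges weakly to the point mass at $\eta_{\max}=\deg-1$.
\item\label{b} (Vertical spread) $\nu_n\big(\Ver(\Av(\eta,o))\ge n\big)\to1$.
\item\label{c} (Horizontal spread) $\nu_n\big(n^{1/2-\delta}\le\Hor(\Av(\eta,o))\le n^{1/2+\delta}\big)\to1$ for every $\delta>0$.
\end{enumerate}
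\end{theorem}

As in \cite{KSU26}, we look for a path of vertices of maximal height from the origin to the boundary. In \cite{KSU26} the path is constructed in the uniform spanning tree, using the burning bijection, Wilson's algorithm and estimates for a killed random walk. Part~\ref{a} and the upper bound in \ref{c} are proved there by separate spanning tree arguments, the latter with a local limit theorem.

We count the paths instead. Their expected number is exactly one, because in stationarity one particle is lost on average for each particle added. Having two of them is unlikely, because one could then remove any of the $n$ particles of a tooth and still have a recurrent configuration. So there is exactly one path with high probability. All three parts follow from this and from Dhar's formula for the mean number of topplings.

For the second theorem, put
\[
\D(r)=\Big\{(x,y)\in\C:\ |x|\le r,\ |y|\le\tfrac13(r-|x|)^2\Big\},\qquad R_n=\Big(\frac{9n}{4}\Big)^{1/3},\qquad \mathcal B_n=\D(R_n).
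\]

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{KSU26}}]\label{thm:shape}
Let $\mathcal S_n$ be the set of vertices of $\C$ that topple when $n\delta_o$ is stabilized. For every $n\ge1$,
\[
\D(R_n-5)\subseteq\mathcal S_n\subseteq\D(R_n+4).
\]
In particular, if $0<\varepsilon<1$, then $\mathcal B_{(1-\varepsilon)n}\subseteq\mathcal S_n\subseteq\mathcal B_{(1+\varepsilon)n}$ for all large $n$.
\end{theorem}

The last sentence is the statement of \cite{KSU26}; a bounded error in the radius is implicit in the estimates of that paper. Its inner bound comes from a divisible sandpile. Its outer bound comes from an integer-valued function, which is defined by a nonlinear recursion and then estimated. We work with the true odometer, whose values on the backbone solve $f''=\sqrt{8f}$ away from the origin up to an error of at most $3$. One explicit quartic then gives both bounds. The reduction to the backbone and the quartic profile come from the analysis of the divisible sandpile in \cite{HS12}. Teeth with a single hole, and the associated triangular numbers, appear in the construction of \cite[Section 5.2]{KSU26}.

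\textbf{Outline.} Section~\ref{sec:prelim} recalls three textbook facts about sandpiles, which are all that we use. Section~\ref{sec:limit} contains the counting argument and the proof of Theorem~\ref{thm:main}~\ref{a}. Parts \ref{b} and \ref{c} are deduced in Section~\ref{sec:aval}, and Theorem~\ref{thm:shape} is proved in Section~\ref{sec:shape}. We end by showing that $\sqrt n$ is the exact order of the horizontal spread.

\section{Preliminaries}\label{sec:prelim}

\textbf{Comb lattice.} The vertices $(x,0)$ form the \emph{backbone} and have degree $4$. All other vertices have degree $2$. Deleting the backbone splits $V_n$ into \emph{teeth} of $n$ vertices each. The \emph{boundary} $\partial V_n$ consists of the \emph{tips} $(x,\pm n)$, $|x|\le n$, and the two \emph{ends} $(\pm n,0)$. Exactly one edge leaves $V_n$ at each boundary vertex, and none leaves elsewhere. We write $[v,w]$ for the path from $v$ to $w$ in $\C$, endpoints included, and
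\[
\Delta\varphi(v)=\sum_{w\sim v}\big(\varphi(v)-\varphi(w)\big).
\]

\textbf{The abelian sandpile model.} Let $V$ be $V_n$ or $\C$. A configuration is a map $\sigma:V\to\Z_{\ge0}$, and it is \emph{stable} if $\sigma\le\deg-1$, with degrees taken in $\C$. A vertex $v\in V$ with $\sigma(v)\ge\deg(v)$ may topple, and particles sent out of $V$ are lost. In $V_n$ every sequence of topplings terminates. The number $u(v)$ of topplings at $v$ does not depend on their order. The function $u$, extended by $0$ outside $V$, is the \emph{odometer}, and the final configuration is $\sigma^\circ=\sigma-\Delta u$ on $V$.

The configuration $n\delta_o$ on $\C$ also stabilizes, by an argument from \cite{BLS91}. Reserve for each edge the first particle to cross it, and let that particle move only along this edge. Then at most $n$ edges are ever crossed, so the whole process takes place in $V_n$.

\textbf{Least action principle} \cite{FLP10}\textbf{.} If $\varphi:\C\to\Z_{\ge0}$ vanishes outside $V$ and $\sigma-\Delta\varphi\le\deg-1$ on $V$, then $u\le\varphi$. Indeed, the first vertex $v$ to topple more than $\varphi(v)$ times would do so while holding at most $(\sigma-\Delta\varphi)(v)$ particles.

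\textbf{The stationary measure.} The sandpile Markov chain on $V_n$ adds a particle at a uniform vertex and stabilizes. Its stationary measure $\nu_n$ is uniform on the \emph{recurrent} configurations, and $\E$ denotes expectation under $\nu_n$. Call a nonempty set $F\subseteq V_n$ \emph{forbidden} for $\eta$ if every $v\in F$ has more than $\eta(v)$ neighbours in $F$. We need the following facts from \cite{D90,MD92}; see also \cite{J18}.
\begin{enumerate}[label=(R\arabic*)]
\setlength\itemsep{0em}
\item\label{R1} For each $z\in V_n$, the map $\eta\mapsto(\eta+\delta_z)^\circ$ preserves $\nu_n$.
\item\label{R2} A stable configuration is recurrent if and only if it has no forbidden set.
\end{enumerate}

\section{Infinite volume limit}\label{sec:limit}

Let $\eta$ be a stable configuration on $V_n$. A vertex $v\in V_n$ is \emph{full} if $\eta(v)=\deg(v)-1$. We write $v\lr w$ if every vertex of $[v,w]$ is full. For $z\in V_n$, let $u_z$ be the odometer of $\eta+\delta_z$, and let
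\[
N_z=\#\{b\in\partial V_n:\ z\lr b\}.
\]
We will show that $N_z=1$ with high probability. We begin with the description of avalanches on a tree, which is familiar from the Bethe lattice \cite{DM90}.

\begin{lemma}\label{lem:tree}
For $z,v\in V_n$ we have $u_z(v)\ge1$ if and only if $z\lr v$. Moreover, $u_z\le1$ on $\partial V_n$.
\end{lemma}

\begin{proof}
If $z\lr v$, the vertices of $[z,v]$ can be toppled one after another.

Now let $w$ be any vertex that is not full or lies outside $V_n$. Let $\varphi(v)$ be the number of edges common to $[z,w]$ and $[v,w]$. This function drops by one along each edge of $[z,w]$ and is constant across all other edges, so $\Delta\varphi=\delta_z-\delta_w$. Setting $\varphi$ to $0$ outside $V_n$ can only increase $\Delta\varphi$ on $V_n$. Hence $\eta+\delta_z-\Delta\varphi\le\eta+\delta_w\le\deg-1$ on $V_n$, and $u_z\le\varphi$ by least action. If $[z,v]$ contains a vertex $w$ that is not full, this gives $u_z(v)=0$. If $v$ has a neighbour $w\notin V_n$, it gives $u_z(v)\le1$.
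\end{proof}

So $N_z$ is the number of particles lost in the avalanche, called the burst size in \cite{L15}. The next lemma consists of two consequences of Dhar's formula \cite{D90}, whose derivation we include.

\begin{lemma}\label{lem:mean}
Let $n\ge2$. Then $\E N_z=1$ for every $z\in V_n$. Moreover, for $(a,0),(x,y)\in V_n$,
\begin{equation}\label{eq:green}
\nu_n\big((a,0)\lr(x,y)\big)\le\sqrt n\,e^{-|x-a|/\sqrt n}\Big(1-\frac{|y|}{n+1}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\E u_z$. By \ref{R1}, $\eta+\delta_z-\Delta u_z$ has the same law as $\eta$, so $\Delta g=\delta_z$ on $V_n$. When we sum this over $V_n$, the edges inside $V_n$ cancel, leaving $\sum_{b\in\partial V_n}g(b)=1$. By Lemma~\ref{lem:tree}, this says $\E N_z=1$.

Now take $z=(a,0)$, put $t=1/\sqrt n$, and let $h(x,y)$ be the right-hand side of \eqref{eq:green}. On the teeth, $\Delta h=0$. Since $\cosh t\le e^{t^2/2}\le(1-\frac1{2n})^{-1}\le1+\frac1{n+1}$, on the backbone we have
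\begin{align*}
\Delta h(x,0)&=2h(x,0)\big(1+\tfrac1{n+1}-\cosh t\big)\ge0\qquad\text{for }x\ne a,\\
\Delta h(a,0)&=2\sqrt n\,\big(1+\tfrac1{n+1}-e^{-t}\big)\ge2\sqrt n\,\sinh t\ge1.
\end{align*}
Thus $\Delta(h-g)\ge0$ on $V_n$, and $h\ge0=g$ at the outside neighbours of $V_n$. The maximum principle gives $g\le h$ on $V_n$. Finally, $\nu_n(z\lr v)\le g(v)$ by Lemma~\ref{lem:tree}.
\end{proof}

A full path joining two boundary vertices has a particle to spare, in the following sense.

\begin{lemma}\label{lem:hole}
Let $\eta$ be recurrent, and let $b\ne b'$ be boundary vertices with $b\lr b'$. Then $\eta-\delta_v$ is recurrent for every vertex $v\in[b,b']$ of degree $2$.
\end{lemma}

\begin{proof}
Suppose $F$ is forbidden for $\eta-\delta_v$. It is not forbidden for $\eta$, so it contains $v$, and therefore also a neighbour $w$ of $v$. Prolong $[b,b']$ at each end by the edge leaving $V_n$. As $v$ has degree $2$, the vertex $w$ lies on the prolonged path. A full vertex of $F$ has all its neighbours in $F$, so following the path from $w$ away from $v$ we never leave $F$. But the path ends outside $V_n$, a contradiction. The claim follows from \ref{R2}.
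\end{proof}

\begin{proposition}\label{prop:one}
For every fixed $z\in\C$, we have $\nu_n(N_z\ne1)=O(n^{-1/2}\log n)$.
\end{proposition}

\begin{proof}
Let $(a,0)$ be the backbone vertex closest to $z$. For $b\in\partial V_n$, let $E_b$ be the set of recurrent configurations with $z\lr b$ and $N_z\ge2$. Since $\E N_z=1$,
\begin{equation}\label{eq:sum}
\nu_n(N_z\ne1)=\E N_z-\nu_n(N_z=1)=\E\big[N_z\one_{\{N_z\ge2\}}\big]=\sum_{b\in\partial V_n}\nu_n(E_b).
\end{equation}
On $E_b$ we have $z\lr(a,0)$, because no tooth contains two boundary vertices. Hence also $(a,0)\lr b$. By \eqref{eq:green}, the two ends contribute $O(\sqrt n\,e^{-\sqrt n})$ to \eqref{eq:sum}.

Let $b=(x,\pm n)$ be the tip of a tooth $T$. On $E_b$ there is another boundary vertex $b'$ with $b\lr b'$, and $[b,b']$ contains $T$. By Lemma~\ref{lem:hole}, the map
\[
(\eta,v)\longmapsto\eta-\delta_v,\qquad \eta\in E_b,\ v\in T,
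\]
takes values in the recurrent configurations with $(a,0)\lr(x,0)$. It is injective, since $v$ is the only empty vertex of $T$ in $\eta-\delta_v$. As $\nu_n$ is uniform and $|T|=n$,
\[
n\,\nu_n(E_b)\le\nu_n\big((a,0)\lr(x,0)\big)\le\min\big\{1,\sqrt n\,e^{-|x-a|/\sqrt n}\big\}.
\]
The right-hand side sums over $x\in\Z$ to $O(\sqrt n\log n)$: use the first bound for $|x-a|\le\sqrt n\log n$ and the second otherwise. So the tips contribute $O(n^{-1/2}\log n)$ to \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{a}]
If $N_z=1$, then $z$ is full. By Proposition~\ref{prop:one} and a union bound, all vertices of any fixed finite set are full with probability tending to $1$.
\end{proof}

\section{Spread of avalanches in finite volume}\label{sec:aval}

Write $A=\Av(\eta,o)$. By Lemma~\ref{lem:tree}, $A=\{v:o\lr v\}$. By Proposition~\ref{prop:one}, $A$ contains a boundary vertex with high probability, and \eqref{eq:green} tells us where this vertex can be.

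\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{b}]
If $A$ contains no tip, then either $N_o=0$ or $A$ contains an end. Hence
\[
\nu_n\big(\Ver(A)<n\big)\le\nu_n(N_o=0)+2\sqrt n\,e^{-\sqrt n}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{c}]
Let $1\le k<n$ be an integer. If $\Hor(A)\le k$, then either $N_o=0$ or $A$ contains one of the $4k+2$ tips $(x,\pm n)$ with $|x|\le k$. By \eqref{eq:green}, each tip lies in $A$ with probability at most $\sqrt n/(n+1)$. Thus
\begin{equation}\label{eq:lower}
\nu_n\big(\Hor(A)\le k\big)\le\nu_n(N_o=0)+\frac{4k+2}{\sqrt n}.
\end{equation}
If $\Hor(A)\ge k$, then $A$ contains $(k,0)$ or $(-k,0)$. By \eqref{eq:green} again,
\begin{equation}\label{eq:upper}
\nu_n\big(\Hor(A)\ge k\big)\le2\sqrt n\,e^{-k/\sqrt n}.
\end{equation}
We may assume $\delta<1/2$. Take $k=\lfloor n^{1/2-\delta}\rfloor$ in \eqref{eq:lower} and $k=\lceil n^{1/2+\delta}\rceil$ in \eqref{eq:upper}. Both bounds tend to $0$.
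\end{proof}

\section{Single-source limit shape}\label{sec:shape}

Let $u$ be the odometer of $n\delta_o$ on $\C$, and let $\sigma=n\delta_o-\Delta u$ be the final configuration. Both are symmetric under $y\mapsto-y$. Put $f(x)=u(x,0)$. A vertex other than $o$ can topple only after one of its neighbours has, so there are integers $k(x)\ge0$ with
\[
\mathcal S_n=\{(x,y):|y|\le k(x)-1\}.
\]
For a function on $\Z$ we write $f''(x)=f(x+1)-2f(x)+f(x-1)$.

\begin{lemma}\label{lem:backbone}
For every $x\in\Z$,
\begin{equation}\label{eq:ode}
k(x)-1\le\sqrt{2f(x)}\le k(x)+\tfrac12
\qquad\text{and}\qquad
\big|f''(x)+n\one_{\{x=0\}}-\sqrt{8f(x)}\big|\le3.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$, write $k=k(x)$, and let $m=\sum_{y\ge1}\sigma(x,y)$. For $y\ge1$ we have $\sigma(x,y)=u(x,y+1)-2u(x,y)+u(x,y-1)$. Summation by parts gives
\begin{equation}\label{eq:moments}
m=f(x)-u(x,1),\qquad f(x)=\sum_{y\ge1}y\,\sigma(x,y).
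\end{equation}
The $m$ particles occupy distinct heights in $\{1,\dots,k\}$, so $m(m+1)\le2f(x)\le k(k+1)$.

At most one of these $k$ heights is empty. Indeed, suppose that $i<j$ are both empty. Then $j<k$, because $(x,k)$ has received a particle and has never toppled. So every vertex of $I=[(x,i),(x,j)]$ has toppled, and $u-\one_I\ge0$. The function $\Delta\one_I$ equals $1$ at the two endpoints of $I$ and is at most $0$ elsewhere. Hence $n\delta_o-\Delta(u-\one_I)=\sigma+\Delta\one_I\le\deg-1$, contradicting least action. We conclude that
\[
k-1\le m\le\sqrt{2f(x)}\le k+\tfrac12.
\]
This proves the first claim, and shows that $\sqrt{8f(x)}\in[2m,2m+3]$. On the other hand, the identity $\sigma=n\delta_o-\Delta u$ at $(x,0)$ and \eqref{eq:moments} give
\[
f''(x)+n\one_{\{x=0\}}=2m+\sigma(x,0)\in[2m,2m+3].\qedhere
\]
\end{proof}

We compare $f$ with $\psi(x)=p(r-|x|)$, where $p(t)=\frac1{18}(t^2+c)^2$ and $r\ge1$ and $c$ are integers. Expanding,
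\[
p''(t)=\tfrac23(t^2+c)+\tfrac{1-4c}9,\qquad p(r+1)-p(r-1)=\tfrac49r(r^2+1+c).
\]
Since $\psi''(0)=p''(r)-\big(p(r+1)-p(r-1)\big)$, it follows that
\begin{equation}\label{eq:psi}
\psi''(x)+\tfrac49r(r^2+1+c)\one_{\{x=0\}}=\sqrt{8\psi(x)}+\tfrac{1-4c}9
\qquad\text{whenever }(r-|x|)^2+c\ge0.
\end{equation}

\subsection{Inner bound}

\begin{proposition}\label{prop:inner}
With $r=\lfloor R_n\rfloor$, we have $\D(r-4)\subseteq\mathcal S_n$.
\end{proposition}

\begin{proof}
We may assume $r\ge4$. Take $c=-9$, so that $\frac49r(r^2+1+c)\le n$ and $\psi(\pm(r-3))=0$. Suppose that the maximum of $\psi-f$ over $|x|\le r-3$ is positive. It is then attained at an interior point $x$, where $f''(x)\ge\psi''(x)$. By \eqref{eq:ode} and \eqref{eq:psi},
\[
\sqrt{8f(x)}+3\ge f''(x)+n\one_{\{x=0\}}\ge\sqrt{8\psi(x)}+\tfrac{37}9,
\]
which contradicts $f(x)<\psi(x)$. So $f\ge\psi$ on this interval. For $t=r-|x|\ge4$ we obtain
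\[
k(x)-1\ge\sqrt{2f(x)}-\tfrac32\ge\tfrac13(t^2-9)-\tfrac32\ge\tfrac13(t-4)^2.\qedhere
\]
\end{proof}

\subsection{Outer bound}

\begin{proposition}\label{prop:outer}
With $r=\lceil R_n\rceil$, we have $\mathcal S_n\subseteq\D(r+3)$.
\end{proposition}

\begin{proof}
Take $c=7$, so that $\frac49r(r^2+1+c)\ge n$. Suppose that $f>\psi$ somewhere. As $f$ has finite support, $f-\psi$ attains a positive maximum at some $x\in\Z$, where $f''(x)\le\psi''(x)$. By \eqref{eq:ode} and \eqref{eq:psi},
\[
\sqrt{8f(x)}-3\le f''(x)+n\one_{\{x=0\}}\le\sqrt{8\psi(x)}-3,
\]
which contradicts $f(x)>\psi(x)$. So $f\le\psi$ on $\Z$.

In particular $f(\pm r)\le\frac{49}{18}<4$. The first vertex with $|x|>r$ to topple would need four particles from $(r,0)$ or $(-r,0)$, so there is no such vertex. For $t=r-|x|\ge0$ we obtain
\[
k(x)-1\le\sqrt{2f(x)}\le\tfrac13(t^2+7)\le\tfrac13(t+3)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
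The sets $\D(r)$ increase with $r$, so the first claim follows from Propositions~\ref{prop:inner} and \ref{prop:outer}. The second follows because $\mathcal B_{(1\pm\varepsilon)n}=\D\big((1\pm\varepsilon)^{1/3}R_n\big)$ and $R_n\to\infty$.
\end{proof}

\section{Concluding remarks and open questions}

\textbf{Other trees.} In \cite[Proposition 3.1]{KSU26}, the analogue of Theorem~\ref{thm:main}~\ref{a} is proved for all recurrent trees. Our argument uses the long teeth of the comb and does not cover that extension.

\textbf{The exact order of the horizontal spread.} The factors $n^{\pm\delta}$ in Theorem~\ref{thm:main}~\ref{c} can be replaced by $\omega_n^{\pm1}$, for any sequence $\omega_n\to\infty$. For the lower bound this is immediate from \eqref{eq:lower}. For the upper bound, fix $t>0$ and let $k=\lceil t\sqrt n\rceil$. Suppose that $\Hor(A)\ge2k$ and $N_o\ge1$. Then $A$ contains $o$, one of the vertices $(\pm2k,0)$, and a boundary vertex. So one of the three vertices $o,(2k,0),(-2k,0)$ is joined by a full path to a boundary vertex at horizontal distance at least $k$ from it. By \eqref{eq:green}, for each of the three this has probability at most
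\[
\frac4{\sqrt n}\sum_{j\ge k}e^{-j/\sqrt n}+2\sqrt n\,e^{-(n-2k)/\sqrt n}=4e^{-t}+o(1).
\]
Hence $\limsup_{n}\nu_n(\Hor(A)\ge2k)\le12e^{-t}$, and we let $t\to\infty$. This suggests the following question, which we do not address here.

\begin{question}
Does $n^{-1/2}\Hor(\Av(\eta,o))$ converge in distribution under $\nu_n$, and if so, to which law?
\end{question}

\end{document}
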